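\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\br}{\mathbf R}
\newcommand{\st}{\Sigma_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle#1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wt}{\widetilde}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cs}{\mathcal S}
\numberwithin{equation}{section}

\begin{document}

\title[Subprincipal type]{The Nirenberg--Treves problem for operators of subprincipal type}
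\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P\in\Psi^m_{cl}(X)$ be a classical pseudodifferential operator with symbol $p+p_{m-1}+\dots$. One calls $P$ locally solvable at $x_0$ if, for every $v$ in a subspace of finite codimension in $C^\infty(X)$, some distribution $u$ satisfies
\begin{equation}
Pu=v
\end{equation}
near $x_0$. For operators of principal type this is decided by the sign changes of $\im ap$ on the bicharacteristics of $\re ap$, $a\ne0$. For differential operators no sign change may occur. This is condition (P), and Nirenberg and Treves~\cite{NT} proved it equivalent to solvability when the coefficients are analytic. Beals and Fefferman~\cite{BF} then showed that the sufficiency does not depend on analyticity. For pseudodifferential operators only changes from $-$ to $+$ are excluded, which is condition ($\Psi$), see \cite{de:nt}, \cite{Ho} and~\cite{Le}.

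Suppose now that $p$ vanishes to second order on an involutive manifold $\st$. The subprincipal symbol $p_s$ is an invariant on $\st$, and one expects it to take over the role of~$p$. Many necessary conditions point in this direction. Sign changes of $\im p_s$ along the leaves of $\st$ were studied in \cite{Pop}, \cite{Wen}, \cite{MU1}, \cite{Men} and~\cite{de:limit}. Dencker~\cite{de:sub} introduced the operators of subprincipal type, for which $p_s$ has bicharacteristics transversal to the leaves. Under some further hypotheses he proved that condition ($\Psi$) for $p_s$, called Sub($\Psi$), is necessary for solvability; see also~\cite{de:k}.

Less has been done on the converse. Mendoza and Uhlmann~\cite{MU2} obtained solvability when $\im p_s\ne0$, and some classes of degenerate second order operators are treated in~\cite{FP}. A general converse is the main theorem of the preprint~\cite{de:suff}. It asserts microlocal solvability with a loss of $5/2$ derivatives when $p$ is real with nondegenerate transversal Hessian, $\re p_s$ is of principal type and constant on the leaves, and $\im p_s$ satisfies a sign condition Sub$_r(\Psi)$. That condition holds in particular when $\im p_s$ has one sign.

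In this paper we show that the converse depends on analyticity, in contrast to the principal type case. First, it is false for smooth coefficients. Theorem~\ref{counter} gives a nonsolvable second order differential operator, with coefficients in every Gevrey class of order $>1$, for which $\im p_s$ microlocally has one sign. Thus the main theorem of~\cite{de:suff} does not hold as stated. A solvable operator has the same $p$ and $p_s$, so no other condition on these two invariants can characterize solvability either.

Second, the converse is true for analytic differential operators with definite transversal Hessian. Our main result, Theorem~\ref{mainthm}, says that such an operator of Schr\"odinger type is locally solvable if and only if $p_s$ satisfies condition (P), and that the loss is then $2$ derivatives, which is optimal. The sufficiency, Theorem~\ref{suff}, does not require $p_s$ to be of principal type. Two analytic cases are not settled here: indefinite Hessians, and pseudodifferential operators that satisfy only the one-sided condition ($\Psi$).

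Both results concern the terms of order $m-1$ that vanish on $\st$. Along the leaves, $P$ is a Schr\"odinger operator with the large absorbing potential $|\im p_s|$, and these terms are first order perturbations of it. As in Mizohata's work~\cite{Mi}, they can amplify a wave that stays long in a bounded set. A smooth potential may rise so steeply that it reflects waves rather than absorbing them, and then waves are trapped. We prove that an analytic potential cannot do this, however large it is.

\section{Statement of results}

Let $X\subseteq\br^n$ be open, let $P\in\Psi^m_{cl}(X)$ be properly supported, and put $\st=p^{-1}(0)\subset T^*X\setminus0$. We assume throughout that
\begin{equation}\label{hyp}
\begin{gathered}
p\ge0,\qquad \text{$\st$ is an involutive manifold of codimension $k\ge1$},\\
\text{$\partial_\xi^2p$ has rank $k$ on $\st$.}
\end{gathered}
\end{equation}
The transversal Hessian is then positive definite. The leaves of $\st$ project to $k$-dimensional manifolds in $X$, so $\st$ is non-radial. By $p_s$ we always mean the restriction to $\st$ of
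\[
p_{m-1}+\tfrac i2\sum_j\partial_{x_j}\partial_{\xi_j}p .
\]
It is invariant under conjugation by elliptic Fourier integral operators, it is multiplied by $\sigma(C)$ when $P$ is replaced by $CP$, and it is conjugated when $P$ is replaced by $P^*$, see~\cite{de:sub}. We call $P$ \emph{analytic at $\st$} if $\st$ and $p_s$ are real analytic. This holds for differential operators whose coefficients of order $m$ and $m-1$ are analytic.

\begin{defn}\label{schr}
$P$ is of \emph{Schr\"odinger type} if near each zero of $p_s$ there are analytic homogeneous symplectic coordinates $(t,x,y;\tau,\xi,\eta)$ in which
\begin{equation}\label{schrform}
\st=\{\eta=0\},\qquad p_s=c\,\big(\tau+if(t,x,y,\xi)\big),
\end{equation}
where $c$ is a positive function and $f$ is real.
\end{defn}

This is the form of $p_s$ in \cite[Section 3]{de:sub}, except that $f$ may now depend in an arbitrary way on the leaf variables $y$. Near a zero of $p_s$, the set $\Sigma_0=\{\re p_s=0\}=\{\tau=\eta=0\}$ is involutive and its leaves are parametrized by $(t,y)$.

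\begin{defn}
An operator of Schr\"odinger type satisfies \emph{condition} Sub(P) \emph{near} $\rho\in\st$ if, in some neighborhood of $\rho$, $\im p_s$ does not take both signs on any leaf of $\st$ nor, when $p_s(\rho)=0$, on any leaf of $\Sigma_0$.
\end{defn}

\begin{thm}\label{counter}
Let $k\ge2$. There is a function $w(|y|)\ge0$ on $\br^k$, belonging to every Gevrey class of order $>1$, such that
\begin{equation}\label{cop}
P=D_t-\Delta_y-w(|y|)\,\partial_x+t\,(y_1\partial_{y_2}-y_2\partial_{y_1}),\qquad (t,x,y)\in\br\times\br\times\br^k,
\end{equation}
is not locally solvable at the origin. It is not even microlocally solvable at the ray $\tau=\eta=0$, $\xi>0$ over the origin. If the last term is omitted, the operator is locally solvable in $L^2$.
\end{thm}

Here $p=|\eta|^2$ and $p_s=\tau-iw\xi$, with or without the last term. So $P$ is of Schr\"odinger type and satisfies Sub(P), and near the ray it satisfies the hypotheses of the main theorem of~\cite{de:suff}. The last term in~\eqref{cop} is of the kind that \cite[Section~2]{de:suff} seeks to remove by a change of variables.

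We write $H_{(s)}$ and $\mn{\cdot}_{(s)}$ for the Sobolev spaces and their norms.

\begin{thm}\label{mainthm}
Let $P$ be a differential operator of Schr\"odinger type that satisfies~\eqref{hyp} and is analytic at $\st$. For $x_0\in X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is locally solvable at $x_0$.
\item[(ii)] Condition {\rm Sub(P)} holds near every point of $\st$ over $x_0$.
\item[(iii)] For every $s\in\br$ there is a neighborhood of $x_0$ in which $Pu=v$ has a solution $u\in H_{(s+m-2)}$ for every $v\in H_{(s)}$.
\end{enumerate}
\end{thm}

The sufficiency is a special case of the next theorem.

\begin{thm}\label{suff}
Let $P\in\Psi^m_{cl}(X)$ satisfy~\eqref{hyp} and be analytic at $\st$. Assume that near each zero of $\im p_s$ over $x_0$ one can write $p_s=c\,(b+if)$ with real analytic functions $c>0$, $b$ and $f$, not necessarily homogeneous, such that
\begin{enumerate}
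\item[(a)] $b$ is constant on the leaves of $\st$;
\item[(b)] $f$ changes sign neither on the leaves of $\st$ nor on the integral curves of $H_b$ in $\st$, for some analytic extension of $b$.
\end{enumerate}
Then {\rm(iii)} of Theorem~\ref{mainthm} holds.
\end{thm}

\begin{exe}
Consider
\[
P=D_t+\sum a_{jl}D_{y_j}D_{y_l}+i\sum b_jD_{x_j}+\sum c_jD_{y_j}+c_0
\]
with smooth coefficients depending on $(t,x,y)$. Let $(a_{jl})$ be real and positive definite and let $b=(b_j)$ be real analytic. Then $P$ is locally solvable if and only if the direction $b/|b|$, where it is defined, is locally a function of $x$ alone. The complex coefficients $c_j$ play no role, although they destroy solvability in~\eqref{cop}. Since $D_t-\Delta_y$ gains no derivatives in $x$, the loss in (iii) cannot be reduced in general.
\end{exe}

\begin{rem}\label{qm}
If $P$ is solvable at a compactly based cone $K$, then by \cite[Lemma~26.4.5]{Ho}
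\begin{equation}\label{solvest}
\mn u_{(-N)}\le C\big(\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}+\mn{Au}\big)
\end{equation}
for all $u\in C_0^\infty$ supported near the base of $K$, for some $N$, $\nu$ and some $A$ with $\operatorname{WF}(A)\cap K=\emptyset$. Solvability at $x_0$ is equivalent to solvability at $K=T^*_{x_0}X\setminus0$.

Let $\Gamma\subset T^*X\setminus0$ be compact. We call $u_\lambda$, $\lambda\to\infty$, a \emph{quasimode at} $\Gamma$ if $\lambda^{-C}\le\mn{u_\lambda}\le\lambda^C$, and if $P^*u_\lambda$ and $u_\lambda-\chi(x,D/\lambda)u_\lambda$ are $O(\lambda^{-\infty})$ in all Sobolev spaces whenever $\chi\in C_0^\infty$ equals $1$ near $\Gamma$. Then $\mn{u_\lambda}_{(s)}\cong\lambda^s\mn{u_\lambda}$. Hence \eqref{solvest} fails if there are quasimodes in every conic neighborhood of $K$. Elliptic Fourier integral operators carry quasimodes to quasimodes.
\end{rem}

Theorem~\ref{counter} is proved in Section~\ref{seccounter}, and the necessity of Sub(P) in Section~\ref{secnec}. Section~\ref{secleaf} contains the estimate for Schr\"odinger operators. Sections~\ref{secnormal} and~\ref{secproof} reduce Theorem~\ref{suff} to it. We write $a\ls b$ for $a\le Cb$, and $a\cong b$ if also $b\ls a$.

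\section{The counterexample}\label{seccounter}

Put $E(d)=\exp(-e^{1/d})$ for $d>0$ and $E(d)=0$ for $d\le0$. For $0<d\le1$, Cauchy's inequalities on the disc of radius $d^2/2$ give $|E^{(j)}(d)|\le j!\,(2/d^2)^j\exp(-ce^{1/d})$. So $E$ is in every Gevrey class of order $>1$. Using $E$ we get $\chi\ge0$ in all these classes with $\chi(r)=1$ for $r\le3/2$ and $\chi(r)=0$ for $r\ge2$. Let
\[
w(r)=\sum_{j\ge1}c_jE(r-4^{-j})\chi(4^jr).
\]
We take $c_j>0$ so small that the $j$th term, as a function of $y$ with $r=|y|$, has derivatives of order $l$ bounded by $2^{-j}\,l!^{1+1/j}$. Then $w(|y|)$ is in all the classes too.

Let $P_0$ be~\eqref{cop} without its last term, and let $\hat u$ be the Fourier transform of $u$ in $x$. For the norms in $y$ we have $\pm\partial_t\mn{\hat u}^2\ge-2\mn{\hat u}\,\mn{\widehat{P_0^*u}}$ when $\pm\xi>0$. This gives $\mn u\ls\mn{P_0^*u}$ for $u\in C_0^\infty$ supported in $|t|<1$, so $P_0$ is solvable in $L^2$.

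Now fix $j$ and put $\varrho=4^{-j}$, so that $w(r)=c_jE(r-\varrho)$ on $I=[\varrho/2,3\varrho/2]$. The quasimodes will be whispering gallery waves just inside the sphere $|y|=\varrho$. For large $\lambda$ let
\[
L=\log(c_j\lambda),\qquad b=\varrho+\frac1{\log L},\qquad \omega=\frac{40}{L\log L},\qquad \ell=\big\lfloor L\sqrt{\log L}\big\rfloor .
\]
Then $\lambda w(b)=1$. For $d=b+\omega-\varrho$ we have $1/d\le\log L-\frac12\omega\log^2L$, and thus $e^{1/d}\le L-10\log L$. Therefore, on $I$,
\begin{equation}\label{wall}
\lambda w\le1\quad\text{for }r\le b,\qquad \lambda w\ge L^{10}\quad\text{for }r\ge b+\omega .
\end{equation}

\begin{lem}\label{eigen}
Let $\ell_1^2=(\ell+k/2-1)^2-1/4$. For large $\lambda$ and complex $\zeta$ with $|\zeta-1|<1/4$, the equation
\[
-\psi''+\ell_1^2r^{-2}\psi+i\lambda\zeta w\psi=\mu\psi\qquad\text{on }I
\]
has a solution $(\psi_\zeta,\mu_\zeta)$, holomorphic in $\zeta$, such that $\mn{\psi_\zeta}\cong1$, $|\mu_\zeta|\ls\ell^2$, and the $L^2$ norm of $\psi_\zeta$ over $|r-\varrho|\ge\varrho/8$ is $O(e^{-c\ell})$. For real $\zeta$ we have $0\le\im\mu_\zeta\ls L$.
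\end{lem}

\begin{proof}
Put $r=b+\ell^{-2/3}s$ and $\mu=\ell_1^2b^{-2}+\ell^{4/3}\nu$. The equation becomes $H\psi=\nu\psi$ with $H=-\partial_s^2+V+i\zeta W$, on an interval of length at most $L$. We impose Dirichlet conditions. Here $V\to-2\varrho^{-3}s$ locally uniformly, $|V|\ls|s|$, and $V\gs|s|$ for $s<0$. By~\eqref{wall},
\[
0\le W\le\ell^{-4/3}\quad\text{for }s\le0,\qquad W\ge L^8\quad\text{for }s\ge\varepsilon:=\ell^{2/3}\omega ,
\]
and $1/L\le\varepsilon\to0$. Since $\re(1+i)\zeta\ge1/2$, we obtain
\begin{equation}\label{form}
\re\,(1-i)\w{(H+2)\psi,\psi}\gs\int|\psi'|^2+(1+|s|+W)|\psi|^2 .
\end{equation}

Let $H_0=-\partial_s^2-2\varrho^{-3}s$ on $s<0$, with the Dirichlet condition. Regard $(H+2)^{-1}$ and $(H_0+2)^{-1}$ as operators on $L^2(\br)$, by restriction and extension by zero. Take any sequences $\lambda\to\infty$, $\zeta_\lambda$, and $g_\lambda\to g$ weakly in $L^2$. By~\eqref{form} the functions $(H+2)^{-1}g_\lambda$ are precompact in $L^2$. Each limit is in $H_{(1)}$, has finite $\int|s||\psi|^2$, vanishes for $s>0$, and solves $(H_0+2)\psi=g$ for $s<0$. So it equals $(H_0+2)^{-1}g$. As $(H_0+2)^{-1}$ is compact, it follows that the resolvents converge in norm, uniformly in $\zeta$.

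The lowest eigenvalue of $H_0$ is simple. Applying the corresponding Riesz projection of $H$ to its eigenfunction, we get a holomorphic eigenpair $(\psi,\nu)$ with $\nu$ bounded and $\mn\psi\to1$. Now apply~\eqref{form} to $e^\varphi\psi$, where $\varphi=\gamma\w s^{3/2}$. Since $|\varphi'|^2\ls\gamma^2\w s$, we find for small $\gamma>0$ that $\int\w s|e^\varphi\psi|^2\ls\int|e^\varphi\psi|^2$, so $\mn{e^\varphi\psi}\ls1$. This is the asserted decay. The normalization in the variable $r$ is a constant factor.

Finally let $\zeta$ be real, and put $S=\int_{s>0}|\psi'|^2+W|\psi|^2$. Comparison with the mean over $[\varepsilon,2\varepsilon]$ gives $|\psi|^2\ls\varepsilon S$ on $[0,\varepsilon]$. Hence $\int_{s>0}(1+s)|\psi|^2\ls\varepsilon^2S$. The equation on $[-1,0]$ shows that $|\psi'(0)|\ls1$. Multiplying the equation by $\overline\psi$ and integrating over $s>0$, we get
\[
S\ls|\psi'(0)\psi(0)|\ls(\varepsilon S)^{1/2},
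\]
so $S\ls\varepsilon$. Thus $\im\nu\,\mn\psi^2=\zeta\int W|\psi|^2\ls\ell^{-4/3}+\varepsilon$, and $0\le\im\mu\ls1+\ell^2\omega\ls L$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{counter}]
Let $Y_\ell=((y_1+iy_2)/r)^\ell$, take $0\ne\beta\in C_0^\infty(7/8,9/8)$, and put
\[
U=r^{(1-k)/2}\,Y_\ell\int e^{i\lambda\zeta x}\,\beta(\zeta)\,\psi_\zeta(r)\,e^{-i\mu_\zeta t-\ell t^2/2}\,d\zeta,\qquad r\in I .
\]
Since $Y_\ell$ is a spherical harmonic and $(y_1\partial_{y_2}-y_2\partial_{y_1})Y_\ell=i\ell Y_\ell$, we have $P^*U=0$. The last exponential is bounded by $\exp(CL|t|-\ell t^2/2)$. Because $\ell/L\to\infty$, this is at most $\lambda^{o(1)}$ everywhere, and it is $O(\lambda^{-\infty})$ outside any neighborhood of $t=0$. For the same reason $e^{-c\ell}=O(\lambda^{-\infty})$.

By Cauchy's inequalities, derivatives of the amplitude in $\zeta$ cost only powers of $\ell$. Integration by parts then shows that $U=O(\lambda^{-\infty})$ outside any neighborhood of $x=0$. By the equation for $\psi_\zeta$, each derivative in $t$ or $y$ costs at most a factor $C\lambda^{1/2}$. Parseval's formula in $x$, used for $|t|\le1/L$, gives $\mn U\ge1/\lambda$.

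Multiply $U$ by a fixed cutoff supported where $r\in I$ and $|t|+|x|\le\varrho$, and equal to $1$ where $|r-\varrho|\le\varrho/4$ and $|t|+|x|\le\varrho/2$. We obtain a quasimode at a set where $\tau=\eta=0$ and $7/8\le\xi\le9/8$, lying over the ball of radius $3\varrho$. Since $j$ was arbitrary, Remark~\ref{qm} completes the proof.
\end{proof}

\section{The necessity}\label{secnec}

Here we prove that (i) implies (ii) in Theorem~\ref{mainthm}. All sign changes are of finite order, so a classical scaling argument is enough. This part overlaps with \cite{de:sub} and~\cite{de:k}, but we need no hypothesis on the variation of $\im p_s$ along the leaves.

Let $Q\in\Psi^2_{cl}(\br^n)$, $\zeta^0\ne0$, let $\varphi\in C_0^\infty$ be real, and let $0<\kappa_j\le1/2$ be rational. For $v\in\cs$ put
\[
T_\lambda v(z)=\exp\big(i\lambda\w{z,\zeta^0}+i\lambda^{1/2}\varphi(z)\big)\,v(\lambda^{\kappa_1}z_1,\dots,\lambda^{\kappa_n}z_n).
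\]
Taylor expansion of $\varphi$ at $0$ and of the symbol at $(0,\lambda\zeta^0)$ gives
\[
QT_\lambda v\sim T_\lambda\sum_{j\ge0}\lambda^{\gamma-j/M}Q_jv
\]
for some $\gamma$ and $M$, where the $Q_j$ are differential operators with polynomial coefficients. Suppose that
\begin{equation}\label{miz}
Q_0=D_1-icz_1^l,\qquad c>0,\quad l\text{ odd}.
\end{equation}
Integration from $z_1=0$ shows that $Q_0$ maps $\cs$ onto $\cs$, and $Q_0$ has a nontrivial kernel there. So we can solve $Q_0v_j=-\sum_{i<j}Q_{j-i}v_i$ in $\cs$ with $v_0\ne0$. Applying $T_\lambda$ to an asymptotic sum of $\lambda^{-j/M}v_j$, we get a quasimode at $(0,\zeta^0)$ when $Q=P^*$.

Assume that Sub(P) fails near a point $\rho$ over $x_0$. After multiplication by a positive elliptic factor and conjugation by a Fourier integral operator, we shall obtain~\eqref{miz} for $P^*$ at points arbitrarily close to $\rho$ or to its antipode. Note that $m$ is even, so $p_s$ is an odd function of the covector.

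\emph{Case 1. There are sign changes on leaves of $\st$ arbitrarily close to $\rho$.} We may assume that they occur where $\re p_s\ne0$, for otherwise we change $\tau$ slightly in~\eqref{schrform}. Passing to the antipode if necessary, we have $\re p_s<0$. By analyticity, such a leaf contains a point near which the restriction of $\im p_s$ is a unit times an odd power of a function with nonzero differential. Choose coordinates in which this point is $(0;\xi^0,0)$ and $\st=\{\eta=0\}$.

On the leaf, let $a(y,\eta)$ be the quadratic part of the principal symbol of $Q$, and let $b(y)+if(y)$ be the subprincipal symbol. Since $b<0$ and $a$ is positive definite, we can solve $a(y,\varphi'(y))+b(y)=0$ near $0$ so that the vector field $\partial_\eta a(y,\varphi')\cdot\partial_y$ crosses $f^{-1}(0)$ transversally from $f>0$ to $f<0$. After a change of the $y$ variables this field is $\partial_{y_1}$ and $f=-c(y)y_1^l$, with $c>0$. Take the exponent $\kappa=1/(2l+2)$ for the $y$ variables and $1/2$ for the others. Then
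\[
T_\lambda^{-1}QT_\lambda=\lambda^{1/2+\kappa}\big(D_{y_1}-ic(0)y_1^l\big)+O(\lambda^{1/2}).
\]

\emph{Case 2. There are no such sign changes.} Then $p_s(\rho)=0$, and $f$ in~\eqref{schrform} changes sign on lines in the $t$ direction arbitrarily close to $\rho$. The antipodal map preserves the orientation of the bicharacteristics of $\re p_s$ and reverses the sign of $\im p_s$. So we may assume that the change is from $-$ to $+$. Among these changes in a small open set choose one of minimal order $l$. It persists on neighboring lines, with the same order. Hence $f=c\,(t-\theta)^l$ locally, with $c>0$ and $\theta(x,y,\xi)$ smooth.

Since there are no sign changes on the leaves of $\st$, the function $\theta$ is independent of $y$. The time one flow of the Hamiltonian $\tau\theta$ preserves $\tau$, $y$ and $\eta$, and pulls $t-\theta$ back to $t$. Thus we may assume that $Q$ has the subprincipal symbol $\tau-ict^l$ near $(0;0,\xi^0,0)$. Take $\varphi=0$ and the exponents $\kappa=1/(l+1)$ for $t$, $\kappa/4$ for $y$, and $1/2$ for $x$. The leading term is $\lambda^\kappa(D_t-ict^l)$, with $c$ frozen at the point.

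In both cases Remark~\ref{qm} shows that $P$ is not solvable at $x_0$.

\section{The estimate on the leaves}\label{secleaf}

In this section $z=(t,y)\in\br^{1+k}$, $D_j=D_{y_j}$ and $\mn u_\theta=\mn{\w{D_y}^\theta u}$. Let
\[
L=D_t+\sum D_ja_{jl}(z)D_l,
\]
where $a=(a_{jl})$ is real, symmetric, uniformly positive definite, and bounded with all derivatives. Let $W\ge0$ be a smooth function such that, for some $\lambda\ge0$,
\begin{equation}\label{ft}
|\partial^\alpha W|\le C_\alpha\lambda\quad\forall\,\alpha,\qquad \sum_{|\alpha|\le d}|\partial^\alpha W|\ge c\lambda\qquad\text{on }\br^{1+k}.
\end{equation}
All constants below may depend on $d$, $c>0$, $C_\alpha$ and the bounds on $a$, but not on $\lambda$.

\begin{thm}\label{leaf}
For every $\delta>0$ there exist $C$ and $\vartheta\in C_0^\infty(\br^k)$, equal to $1$ near $0$, with the following property. If $u\in\cs$ and $(L\pm iW)u=W^{1/2}g_1+g_2$, then
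\[
\mn{\vartheta(y)u}_{1/2}^2\le\delta\,\ce+C\mn u^2,\qquad \ce=\mn u_{1/2}^2+\mn{g_1}^2+\mn{g_2}_{-1/2}^2 .
\]
\end{thm}

For $W=0$ this is the local smoothing effect. In general the multiplier that proves it does not commute with $W$, and the commutator contains derivatives of $W$ that are not bounded by $W$. The following lemma controls them. It says that solutions at unit frequency cannot concentrate where $W$ varies at unit scale, and is a weak form of the transverse equidistribution used by Guth~\cite{Gu}.

\begin{lem}\label{nc}
Let $V$ be real and smooth, $V_j=\sum_{|\alpha|=j}|\partial^\alpha V|$ and $\wt V=V_0+\dots+V_{d_1}$. Put $[v]=\sum_{|\alpha|\le2}|\partial_y^\alpha v|$. For every $\delta>0$ there exist $\varepsilon_0>0$ and $C_\delta$ such that
\begin{equation}\label{ncest}
\int\kappa V_j|v|^2\le\int\kappa\wt V\big(\delta[v]^2+C_\delta|Lv|^2\big),\qquad 1\le j\le d_1,\quad v\in\cs,
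\end{equation}
provided that $\kappa>0$, $|\nabla a|+|\nabla\log\kappa|\le\varepsilon_0$ and $\sup V_{d_1+1}\le\varepsilon_0\inf\wt V$.
\end{lem}

\begin{proof}
Let $L_0$ be $L$ with coefficients frozen at a point $z_1$. Its symbol $\tau+a(\eta)$ does not vanish identically on any line, since $a$ is definite. Hence the integral of
\[
\big(1+\tau^2+|\eta|^2+A(\tau+a(\eta))^2\big)^{-1}
\]
over a line tends to $0$ as $A\to\infty$. The convergence is uniform in $z_1$ and in the line: a line at distance $\ge M$ from the origin gives at most $\pi/M$, and Dini's theorem applies to the remaining compact family of lines and forms. By the Cauchy--Schwarz inequality on the lines normal to a hyperplane $H$, we get for any $\varepsilon>0$
\[
\int_H|v|^2\le\varepsilon\mn v_{(1)}^2+C_\varepsilon\mn{L_0v}^2 .
\]
Let $B$ be the ball with center $z_1$ and radius $T$. Apply this to $\chi((z-z_1)/T)v$, where the cutoff equals $1$ on $B$ and is supported in $2B$. We have $|\partial_tv|\ls|Lv|+[v]$ and $|L_0(\chi v)|\ls|Lv|+(T^{-1}+T\varepsilon_0)[v]$. Take $\varepsilon=\delta^2$, then $T$ large, and then $\varepsilon_0$ small. Integration over parallel hyperplanes gives
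\begin{equation}\label{slab}
\int_{S\cap B}|v|^2\ls\int_{2B}\delta[v]^2+C_\delta|Lv|^2
\end{equation}
for every slab $S$ of width $2/\delta$.

Now let $F=\partial^\alpha V$ with $|\alpha|=j-1$, and put $\mu=\sup_{2B}|F''|$. If $|F'(z_1)|\le4T\mu$, then $|F'|\le5T\mu$ on $B$. Otherwise $|F'|\cong|F'(z_1)|$ on $2B$. In that case let $F_1$ be the affine Taylor polynomial of $F$ at $z_1$, and let $S=\{\delta|F_1|\le|F'(z_1)|\}$. On $B\setminus S$ we have $|F'|\ls\delta|F|+T^2\mu$, and on $S$ we use~\eqref{slab}. In both cases
\[
\int_B|F'||v|^2\ls\int_{2B}\wt V\big(\delta[v]^2+C_\delta|Lv|^2\big)+T^2\mu\int_B|v|^2 .
\]
By Taylor's formula, $\mu\le C_T(\sum_{j<i\le d_1}V_i+\varepsilon_0\wt V)$ at every point of $B$. Also $\kappa\cong\kappa(z_1)$ on $2B$ when $T\varepsilon_0\le1$. Multiply by $\kappa(z_1)$ and integrate in $z_1$. This gives~\eqref{ncest}, with $C\delta$ for $\delta$, up to the additional term
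\[
C_T\int\kappa\Big(\sum_{j<i\le d_1}V_i+\varepsilon_0\wt V\Big)|v|^2 .
\]
The lemma follows by descending induction on $j$, using~\eqref{ncest} for $i>j$ with $\delta/C_T$ in place of~$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leaf}]
\emph{Step 1. The weights.} Replacing $W$ by $W+1$, we may assume that $W\ge1$ and $\lambda\ge1$. The imaginary part of the scalar product of the equation with $u$ gives $\mn{W^{1/2}u}^2\ls\ce$. So
\begin{equation}\label{eq}
Lu=W^{1/2}g+g_2,\qquad\mn g^2\ls\ce .
\end{equation}
Write $g_2=\sum_{|\alpha|\le1}\partial_y^\alpha h_\alpha$ with $\mn{h_\alpha}\le\mn{g_2}_{-1/2}$, and put $G=W|u|^2+|g|^2+\sum|h_\alpha|^2$. Then $\int G\ls\ce$.

Let $d_1=2d$. For $R\ge1$ put $\w z_R=1+R^2|t|+R|y|$ and
\[
W_R=\sum_{j+|\alpha|\le d_1}R^{-2j-|\alpha|}|\partial_t^j\partial_y^\alpha W|,\qquad W_R'=W_R-W .
\]
By~\eqref{ft} and Taylor's formula,
\begin{equation}\label{temp}
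W_R\gs\lambda R^{-d_1},\qquad W_R(z')\ls W_R(z)\w{z-z'}_R^{d_1+1},\qquad W_{2R}\cong W_R .
\end{equation}
Since $W_R$ decreases with $R$, there is a unique $R=r(z)\ge1$ with $W_R(z)=R^2$. This is a parabolic version of the Fefferman--Phong scale, see \cite{Fe} and~\cite{Sh}. The number $r(z')^2$ lies between $r(z)^2$ and $W_{r(z)}(z')$, so \eqref{temp} gives
\begin{equation}\label{rtemp}
\lambda\ls r^{d_1+2},\qquad (r(z')/r(z))^{\pm2}\ls\w{z-z'}_{r(z)}^{d_1+1}.
\end{equation}
It follows that for all large $N$
\begin{equation}\label{part}
\int\w{z-z_0}_{r(z_0)}^{-N}\,r(z_0)^{k+2}\,dz_0\cong1 .
\end{equation}

From now on $R$ runs through the powers of $2$. Take real $\phi,\psi\in C_0^\infty(|\eta|\le2)$ with $\phi=1$ for $|\eta|\le1$ and $\psi(\eta)^2=\phi(\eta)^2-\phi(2\eta)^2$. Put $S_R=\phi(D_y/R)$, $\Delta_R=\psi(D_y/R)$ and
\[
M_Rv(t,y)=\int R^k(1+R|y-y'|)^{-N_1}|v(t,y')|\,dy',
\]
with $N_1$ as large as needed. If a weight satisfies $\omega(z')\ls\omega(z)\w{z-z'}_R^C$, then
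\begin{equation}\label{max}
\int\omega(M_Rv)^2\ls\int\omega|v|^2 .
\end{equation}
If $v$ has $y$ frequencies $\ls R$, then $|\partial_y^\alpha v|\ls R^{|\alpha|}M_Rv$.

\emph{Step 2. A local estimate.} Fix $z_0$ and write $r_0=r(z_0)$. Choose $\kappa\cong\w{z-z_0}_{r_0}^{-N}$ with $y$ frequencies $\le r_0$ and $r_0^{-2}|\partial_t\kappa|+r_0^{-1}|\partial_y\kappa|\ls\kappa$. Such a function is obtained by convolving $\w{z-z_0}_{r_0}^{-N}$ with a scaled nonnegative function in $\cs$ of compact spectrum. Let $K$ be large and $Kr_0\le R_0<2Kr_0$. Put $P_{R_0}=S_{R_0}$, $P_R=\Delta_R$ for $R>R_0$, and $u_R=P_Ru$, so that $u=\sum_{R\ge R_0}P_Ru_R$. We claim that $K$ can be fixed so that
\begin{equation}\label{local}
Z:=\sum_{R\ge R_0}\int\kappa W_R|u_R|^2\ls\int\kappa_1G,\qquad \kappa_1=\w{z-z_0}_{r_0}^{2d_1+2-N}.
\end{equation}
In proving this we keep the constants independent of $K$. Let $Z'$ be the same sum with $W'_R$ in place of $W_R$, and let $\wt u_R=\sum_{R/4\le R'\le4R}P_{R'}u_{R'}$.

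The frequencies of $u-\wt u_R$ have distance at least $R/4$ from the support of the symbol of $P_R$. So $[P_R,\kappa S_{R/16}W]$ annihilates $u-\wt u_R$. By~\eqref{ft} and~\eqref{rtemp} we have $|W-S_{R/16}W|\ls R^{-1}$. For $\wt u_R$ we estimate the kernel of the commutator by Taylor's formula. This gives the first of the estimates
\begin{align}
|[P_R,\kappa W]u|&\ls\kappa\,(W_R'+K^{-1}W_R)M_R\wt u_R+R^{-1}\kappa M_Ru,\label{comW}\\
|[P_R,L]u|&\ls R\,M_R\wt u_R+R^{-1}M_Ru,\label{comL}
\end{align}
and the second is obtained in the same way. Now
\[
\int\kappa W|u|^2=Z-Z'+\sum_R\w{[P_R,\kappa W]u,u_R}.
\]
By~\eqref{comW} and~\eqref{max}, the last sum is $\ls Z^{1/2}(Z'+Z/K)^{1/2}+\int\kappa|u|^2$. For large $K$ we conclude that
\begin{equation}\label{ZZ}
Z\ls Z'+\int\kappa G .
\end{equation}

Apply Lemma~\ref{nc} to $V=W$ and $v=u_R$ in the variables $(R^2t,Ry)$. Since $R\ge Kr_0\ge K$, its hypotheses hold with $\varepsilon_0\ls1/K$. We get
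\[
Z'\ls\delta Z+C_\delta\sum_RR^{-4}\int\kappa W_R|Lu_R|^2 .
\]
By~\eqref{eq} and~\eqref{comL},
\[
|Lu_R|\ls W_R^{1/2}M_Rg+R\sum M_Rh_\alpha+R\,M_R\wt u_R+R^{-1}M_Ru .
\]
Since $W_R\le W_{r_0}\ls r_0^2\w{z-z_0}_{r_0}^{d_1+1}$, the sums in $R$ are geometric, and
\[
Z'\ls(\delta+C_\delta K^{-2})Z+C_\delta\int\kappa_1G .
\]
Choosing $\delta$ small and then $K$ large, we obtain~\eqref{local} from~\eqref{ZZ}. From now on $K$ is fixed.

\emph{Step 3. Global consequences.} We claim that, for any fixed $C_1$ and any $\delta>0$,
\begin{align}
\sum_R\int_{r\le C_1R}W_R(M_R\Delta_Ru)^2&\ls\ce,\label{g1}\\
\sum_RR\int_{r\ge R}(M_Ru)^2&\ls\delta\ce+C_\delta\mn u^2,\label{g2}\\
\sum_R\int(W_R+R)^{-1}|L\Delta_Ru|^2&\ls\ce .\label{g3}
\end{align}

For the boundedly many $R$ with $r_0\ls R\le R_0$ we have $\Delta_Ru=\Delta_R\wt u_{R_0}$. So \eqref{local} and~\eqref{max} give
\[
\sum_{R\gs r_0}\int\kappa W_R(M_R\Delta_Ru)^2\ls\int\kappa_1G .
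\]
Integration against $r(z_0)^{k+2}dz_0$ yields~\eqref{g1}, by~\eqref{rtemp} and~\eqref{part}.

For~\eqref{g2}, split $u=\sum P_Ru_R$ at $R=Tr_0$, where $T\ge2K$. For $R\le Tr_0$ we have $W_R\ge c_Tr_0^2\w{z-z_0}_{r_0}^{-d_1-1}$. Hence
\[
r_0\int\w{z-z_0}_{r_0}^{-d_1-1}\kappa|u|^2\ls C_Tr_0^{-1}\int\kappa_1G+T^{-1}\int\kappa\sum_RR|\Delta_Ru|^2 .
\]
Take $T\ge1/\delta$ and use this when $r_0\ge C_T/\delta$. For smaller $r_0$ the left side is at most $C_\delta\int\kappa|u|^2$. Integration in $z_0$ gives $\int r|u|^2\ls\delta\ce+C_\delta\mn u^2$. If $r(z)\ge R$, then $1\ls\w{z-z'}_R^{d_1+1}\min(1,r(z')/R)^2$ by~\eqref{rtemp}. So the left side of~\eqref{g2} is
\[
\ls\int\sum_RR\min(1,r/R)^2|u|^2\ls\int r|u|^2,
\]
which proves~\eqref{g2}.

In~\eqref{g3}, the terms $\Delta_Rg_2$ and $[L,\Delta_R]u$ are estimated with the weight $R^{-1}$, the latter as in~\eqref{comL}. It remains to show that $\sum\mn{W_R^{-1/2}\Delta_R(W^{1/2}g)}^2\ls\mn g^2$. By duality this means that
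\[
\int W\Big|\sum_R\Delta_R(W_R^{-1/2}f_R)\Big|^2\ls\sum_R\mn{f_R}^2 .
\]
Expand the square. The terms with $R'\le R<16R'$ are bounded by~\eqref{max}. If $R\ge16R'$, we may replace $W$ by $W-S_{R/16}W=O(\lambda R^{-d_1-1})$. By~\eqref{temp} such a term is $\ls R^{-1}\mn{f_R}\mn{f_{R'}}$. This proves~\eqref{g3}.

\emph{Step 4. The multiplier.} Take $\vartheta\in C_0^\infty(|y|<\delta)$ equal to $1$ near $0$, with $0\le\vartheta\le1$ and $|y||\vartheta'|\le\delta$. Let $A$ be the symmetric part of the Morawetz multiplier $\vartheta\w{a^{-1}y,D_y}$. Then $i[L,A]$ is a second order operator in $y$ with principal symbol $(2\vartheta+O(\delta))|\eta|^2$. So for $v\in\cs$
\begin{equation}\label{mor}
\int\vartheta|D_yv|^2\ls\delta\int|D_yv|\big(|D_yv|+|Lv|\big)+C_\delta\int|v|\big(|v|+|D_yv|+|Lv|\big).
\end{equation}

Choose $\chi_R$ equal to $1$ on $\{r\le R\}=\{W_R\le R^2\}$, supported within a bounded distance of this set in the variables $(R^2t,Ry)$, and with bounded derivatives in these variables. Then $r\le C_1R$ on $\supp\chi_R$, and $W_R\ge R^2$ on $\supp d\chi_R$. For $v=\chi_R\Delta_Ru$ it follows that
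\[
|Lv|\ls|L\Delta_Ru|+W_RM_R\Delta_Ru .
\]
Put
\[
\ce_R=\int_{\supp\chi_R}(W_R+R)(M_R\Delta_Ru)^2+(W_R+R)^{-1}|L\Delta_Ru|^2 .
\]
By~\eqref{g1} and~\eqref{g3} we have $\sum\ce_R\ls\ce$. The right side of~\eqref{mor} is $\ls(\delta R+C_\delta)\ce_R$. Since $v=\Delta_Ru$ where $r<R$, we get
\[
R^{-1}\mn{\vartheta D_y\Delta_Ru}^2\ls(\delta+C_\delta/R)\ce_R+R\int_{r\ge R}(M_Ru)^2 .
\]
We sum this over $R\ge C_\delta/\delta$ and use~\eqref{g2}. The remaining $R$ contribute at most $C'_\delta\mn u^2$. Finally, the commutators $[D_y\Delta_R,\vartheta]$ are bounded on $L^2$ uniformly in $R$. Thus $\mn{\vartheta u}_{1/2}^2\ls\delta\ce+C_\delta''\mn u^2$, which proves the theorem.
\end{proof}

\section{The normal form}\label{secnormal}

Analyticity enters the proof of Theorem~\ref{suff} through two lemmas. The first is the factorization of Nirenberg and Treves~\cite{NT}, for several vector fields.

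\begin{lem}\label{fact}
Let $f(y,w)$ be a real analytic function and $Z$ a real analytic vector field near $0$. If $f$ does not change sign on the integral curves of $Z$ or of any $\partial_{y_j}$, then
\[
f=e(y,w)g(w),\qquad e\ge0,\qquad Zg=\alpha g
\]
near $0$, with real analytic $e$, $g$ and $\alpha$.
\end{lem}

\begin{proof}
We may assume that $f\not\equiv0$. Let $g_0$ be the product of those irreducible factors of the germ $f$ that have odd multiplicity and take both signs in every neighborhood of $0$. Then $f=\pm e_0g_0$ with $e_0\ge0$. Let $g_1$ be one of these factors, write $f=g_1^lf_1$ with $f_1$ prime to $g_1$, and let $V$ be one of the vector fields.

Suppose that $g_1$ does not divide $Vg_1$. Then the common zeros of $g_1$ and $f_1Vg_1$ have codimension at least $2$, whereas $g_1^{-1}(0)$ separates every small ball around $0$. So there are zeros of $g_1$ arbitrarily close to $0$ at which $f_1Vg_1\ne0$. At these points $f$ changes sign along $V$, which is a contradiction. Hence $Vg_0$ is a multiple of $g_0$ for each $V$. Integration in $y$ shows that $g_0$ is a positive analytic multiple of $g_0(0,w)$, and we take $g=\pm g_0(0,w)$.
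\end{proof}

\begin{lem}\label{noeth}
Let $e(z,\pi)\ge0$ be analytic near $0$. Near $0$ it agrees with a globally defined function $\wt e\ge0$, bounded with all derivatives, such that the functions $\wt e(\cdot,\pi)$ satisfy~\eqref{ft} with $\lambda=N(\pi)$ and constants independent of $\pi$.
\end{lem}

\begin{proof}
The ring of convergent power series is Noetherian. So the ideal generated by all the $\partial_z^\alpha e(0,\pi)$ is generated by those with $|\alpha|\le d$, for some $d$. By Krull's intersection theorem, $e$ is a linear combination of these with coefficients analytic in $(z,\pi)$. Put $N=\sum_{|\alpha|\le d}|\partial_z^\alpha e(0,\pi)|$. The upper bounds in~\eqref{ft} then hold near $0$, and they imply the lower bound for small $z$.

Given the upper bounds, Taylor's formula shows that the lower bound for a nonnegative function is equivalent to $\sup_{B(z,\varepsilon)}e\gs\varepsilon^dN$ for all small $\varepsilon$. Let $0\le\chi(z)\le1$ have small support and equal $1$ near $0$. Then $e_1=\int\chi e\,dz\cong N$. The function $\chi e+(1-\chi)e_1$ is $\gs e$ near $\supp\chi$ and equals $e_1$ outside $\supp\chi$, so it satisfies~\eqref{ft} for all $z$. Finally, we compose it with a smooth map of the parameter space into a small ball, equal to the identity near $0$ and constant outside a compact set.
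\end{proof}

Now let $P$ be as in Theorem~\ref{suff}, with $x_0=0$. Let $Q\in\Psi^2_{cl}$ be any operator whose principal and subprincipal symbols are $|\xi|^{2-m}p$ and $|\xi|^{2-m}\overline{p_s}$. All that follows takes place over a small neighborhood of $0$.

Choose finitely many $\Lambda_j\in\Psi^1$ whose principal symbols generate the ideal of functions vanishing on $\st$. Let $\ch_1$ be the completion of $\cs$ in the norm $(\mn u^2+\sum\mn{\Lambda_ju}^2)^{1/2}$. Let $\ch_\theta$, $|\theta|\le1$, with norm $\mn\cdot_{[\theta]}$, be obtained from $\ch_1$ and $\ch_0=L^2$ by interpolation and duality. Operators in $\Psi^0$ are bounded on these spaces. An operator in $\Psi^1$ whose principal symbol vanishes on $\st$ maps $\ch_1\to\ch_0$ and $\ch_0\to\ch_{-1}$, and hence $\ch_{1/2}\to\ch_{-1/2}$. The same holds for symbols with values in $\ell^2$.

Let $\op(a)=a^w(x,hD)$, and let $\Psi_h$ be the class of such operators whose symbols are bounded with all derivatives, see~\cite{Zw}. We say that $u$ is \emph{localized in} $\Omega\Subset T^*\br^n\setminus0$ if $u=\op(\chi)u_0$ with $\chi\in C_0^\infty(\Omega)$. In estimates for such $u$ we take $h$ small and omit terms that are $O(h^\infty)\mn{u_0}_{(-1)}$. We put
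\[
F=\mn u_{[1/2]}+\mn{Qu}_{[-1/2]} .
\]

The functions $b$ and $g$ may have critical points, so they cannot be used as coordinates. Instead we add new variables $t,s\in\br$ and $y\in\br^k$, in the spirit of the lifting of Rothschild and Stein~\cite{RS}. For functions of $(t,y,s,x)$, the norms $\mn\cdot_\theta$ still count only derivatives in $y$.

\begin{prop}\label{lift}
Let $\rho_0\in\st$ lie over $0$, with $\im p_s(\rho_0)=0$. There exist a neighborhood $\Omega$ of $\rho_0$, a choice $x'$ of $k$ of the coordinates $x_j$, and an operator
\[
\wt Q=D_t+\sum D_j\op(\wt a_{jl})D_l+i\op(\wt e)D_s
\]
with the following properties. The real symbols $\wt a_{jl}$ and $\wt e\ge0$ depend on $(t,y,s,x,\xi)$ and are bounded with all derivatives. The symmetric matrix $\wt a$ is uniformly positive definite, and $\wt e$ satisfies~\eqref{ft} in $z=(t,y)$ uniformly, with $\lambda=N(s,x,\xi)$. For every $u$ localized in $\Omega$ there is $v\in C_0^\infty(\br^{k+2};L^2(\br^n))$ such that $\mn u_{[1/2]}\ls\mn v_{1/2}$ and
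\begin{equation}\label{liftest}
\mn v_{1/2}+\mn{\wt Qv}_{-1/2}+h\mn{D_sv}_{1/2}+h^{1/2}\mn v_{3/2}\ls F .
\end{equation}
If $\vartheta\in C_0^\infty(\br^k)$ and $u$ is localized where $\vartheta(x')=1$, then also
\begin{equation}\label{liftsupp}
\mn{(1-\vartheta(x'+y))v}_{1/2}\le C_\vartheta hF .
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{hyp} we can number the coordinates so that $\st$ is defined near $\rho_0$ by $q_j=\xi_j-\gamma_j(x,\xi_{k+1},\dots,\xi_n)=0$, $j\le k$. The brackets $\{q_j,q_l\}$ vanish on $\st$ and are independent of $\xi_1,\dots,\xi_k$, so they vanish identically. Complete $x'=(x_1,\dots,x_k)$ and $q$ to analytic symplectic coordinates $(x',q,w)$.

We may divide $Q$ by a positive factor. By Lemma~\ref{fact} its subprincipal symbol is then $b(w)+ie(x',w)g(w)$, with $e\ge0$ and $\{b,g\}=\alpha g$. Cut off all symbols outside a neighborhood of $\rho_0$, and define the selfadjoint operators $H_j=h^{-1}\op(q_j)$, $B=h^{-1}\op(b)$ and $G=h^{-1}\op(g)$. Microlocally near $\rho_0$,
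\begin{equation}\label{Qform}
Q=\sum H_j\op(a_{jl})H_l+B+i\op(e)G+\sum R_jH_j+R_0,\qquad R_j\in\Psi_h,
\end{equation}
where $(a_{jl})$ is real and positive definite. For small $(t,y,s)$ put
\[
U=e^{isG}e^{itB}e^{iy_1H_1}\cdots e^{iy_kH_k}.
\]
By Egorov's theorem \cite[Chapter 11]{Zw}, $U\op(a)U^{-1}=\op(a\circ\Phi)$ modulo $h\Psi_h$, smoothly in $(t,y,s)$. Here $\Phi$ is the composition of the Hamilton flows, which is analytic near $\rho_0$. The bracket relations give $x'\circ\Phi=x'+y$ and $g\circ\Phi^{-1}=\beta g$ with $\beta>0$ analytic. They also give, microlocally near $\rho_0$ and modulo $U\Psi_h$,
\begin{equation}\label{inter}
D_jU=UH_j,\qquad D_tU=UB,\qquad D_sU=U\op(\beta)G .
\end{equation}
Let $\wt a=a\circ\Phi$ and $\wt e=(e/\beta)\circ\Phi$ near $(0,\rho_0)$. Extend $\wt a$ as a positive definite matrix and $\wt e$ by Lemma~\ref{noeth}. Put $v=Ju=\chi_0Uu$, where $\chi_0\in C_0^\infty(\br^{k+2})$ and $\mn{\chi_0}=1$. We take $\supp\chi_0$ and $\Omega$ so small that the cutoffs and extensions contribute only $O(h^\infty)$.

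Consider the maps $K=UR$, where $R\in C_0^\infty(\br^{k+2};\Psi_h)$ has its symbol supported near $(0,\rho_0)$. They are uniformly bounded on $L^2$. By~\eqref{inter} we have $D_jK=KH_j+K'$, with $K'$ of the same kind. Near $\rho_0$, the $H_j$ and the $\Lambda_j$ generate each other modulo bounded operators. So $K$ and $K^*$ are bounded between the norms $\mn\cdot_{[1]}$ and $\mn\cdot_1$, and hence between $\mn\cdot_{[\theta]}$ and $\mn\cdot_\theta$ for $|\theta|\le1$. Since $J^*J=1$, we get $\mn u_{[1/2]}\cong\mn v_{1/2}$.

The functions $hD_tv$, $hD_sv$ and $h^{-1}(1-\vartheta(x'+y))v$ are all of the form $Ku$, the last one by Egorov's theorem. This gives~\eqref{liftsupp} and $h\mn{D_tv}_{1/2}+h\mn{D_sv}_{1/2}\ls F$. From~\eqref{Qform} and~\eqref{inter},
\[
\wt QJ-JQ=\sum K_jH_j+K_0=\sum D_jK_j+K_0' .
\]
This operator is bounded from $\mn\cdot_{[1]}$ to $\mn\cdot_0$ and from $\mn\cdot_{[0]}$ to $\mn\cdot_{-1}$. Interpolation gives $\mn{\wt Qv}_{-1/2}\ls F$.

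Finally, $A=1+\sum D_j\op(\wt a_{jl})D_l$ is coercive for small $h$, and its operator coefficients are bounded with all derivatives. So $A^{-1}$ gains two derivatives in $y$. Since $Av=(\wt Qv+v)-(D_t+i\op(\wt e)D_s)v$, we have $v=v_1+v_2$ with $\mn{v_1}_{3/2}\ls F$ and $\mn{v_2}_{5/2}\ls F/h$. As $\mn{v_2}_{1/2}\ls F$, it follows that $\mn{v_2}_{3/2}\ls h^{-1/2}F$. This completes the proof of~\eqref{liftest}.
\end{proof}

\section{The proof of Theorems \ref{mainthm} and \ref{suff}}\label{secproof}

\begin{prop}\label{micro}
Every $\rho_0\in T_0^*\br^n\setminus0$ has a neighborhood $\Omega$ with the following property. For each $\delta>0$ there is $\varepsilon>0$ such that $\mn u_{[1/2]}\le\delta F$ when $u$ is localized in $\Omega\cap\{|x|<\varepsilon\}$ and $h$ is small.
\end{prop}

\begin{proof}
If $\rho_0\notin\st$, this follows from ellipticity. If $\im p_s(\rho_0)\ne0$, write $Q$ as in~\eqref{Qform}, with $h^{-1}$ times the quantized subprincipal symbol in place of $B+i\op(e)G$. The imaginary part of $\w{Qu,u}$ gives $h^{-1}\mn u^2\ls F^2$, and then the real part gives $\mn u_{[1]}\ls F$. Hence $\mn u_{[1/2]}^2\ls h^{1/2}F^2$.

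In the remaining case take $\Omega$, $\wt Q$ and $v$ from Proposition~\ref{lift}. We shall freeze the coefficients of $\wt Q$ in all variables except $(t,y)$.

\emph{Step 1. A dyadic decomposition.} Let $\sigma$ be the dual variable of $s$, and put $\nu=(1+\sigma^2+|\eta|^4)^{1/4}$. Take a partition $\sum\psi(\nu/\mu)^2=1$, $\mu=1,2,4,\dots$, with $\psi\in C_0^\infty(1/2,2)$. Let $\Psi=(\Psi_\mu)$ be the corresponding Fourier multipliers and $v_\mu=\Psi_\mu v$.

We use the calculus of operator valued symbols for the metric $ds^2+dy^2+d\sigma^2/\nu^4+d\eta^2/\nu^2$. In it $\Psi$ has an $\ell^2$ valued symbol in $S(1)$. Its $\eta_j$ derivative is $\eta_j$ times a symbol in $S(\nu^{-2})$, since $\partial_{\eta_j}\nu=\eta_j|\eta|^2/\nu^3$. Its $\sigma$ derivative and its second derivatives are in $S(\nu^{-2})$. So the commutator of $\Psi$ with a coefficient of $\wt Q$ has the form $\sum R_jD_j+R_0$, where the $R_j$ have symbols in $S(\nu^{-2})$. It follows that $[\Psi,\wt Q]$ has the same form with symbols in $S(1)$, and it is therefore bounded from $\mn\cdot_{1/2}$ to $\mn\cdot_{-1/2}$. Put $\gamma=\mu^{-1}+h^{1/2}$ and
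\[
F_\mu=\mn{v_\mu}_{1/2}+\mn{\wt Qv_\mu}_{-1/2}+\gamma\mn{v_\mu}_{3/2}+\gamma^2\mn{D_sv_\mu}_{1/2}.
\]
Since $\w\eta\ls\mu$ and $|\sigma|\ls\mu^2$ on the spectrum of $v_\mu$, we obtain from~\eqref{liftest} that
\begin{equation}\label{Fsum}
\sum F_\mu^2\ls F^2 .
\end{equation}

\emph{Step 2. Wave packets.} Fix $\mu$, and take $\phi$ with $\mn\phi=1$ and $\hat\phi\in C_0^\infty(-1,1)$. For $\pi=(s_0,\sigma,\rho)\in T^*\br\times T^*\br^n$, let $\phi_\pi(s,x)$ be the product of $\mu^{1/2}\phi(\mu(s-s_0))e^{is\sigma}$ and the Gaussian coherent state of width $h^{1/2}$ at $\rho$. With a suitable multiple $d\pi$ of Lebesgue measure, $Tv(\pi)=\w{v,\phi_\pi}$ is an isometry. This is the wave packet transform of C\'ordoba and Fefferman~\cite{CF}. We have $TD_s=\sigma T+\mu T'$. For a symbol $c$ that is bounded with all derivatives,
\begin{equation}\label{freeze}
T\op(c)=c(\pi)T+\sum_j\gamma_j\,\partial_jc(\pi)\,T_j+O(\gamma^2).
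\end{equation}
Here $\partial_j$ runs through the derivatives in $s$, for which $\gamma_j=1/\mu$, and in $\rho$, for which $\gamma_j=h^{1/2}$. The operators $T'$ and $T_j$ are transforms with other Schwartz windows, whose $s$ factors still have spectrum in $(-1,1)$.

To prove~\eqref{freeze}, expand $c$ at $(s_0,\rho)$. The second order Taylor remainder turns $\phi_\pi$ into $\gamma^2$ times a packet at $\pi$ whose window is bounded in $\cs$. Such a family defines a bounded transform, by Schur's test on its Gram kernel. The same applies to the $y$ derivatives of $c$, so \eqref{freeze} holds in every norm $\mn\cdot_\theta$.

Let $V_\mu=Tv_\mu$ and $L_\pi=D_t+\sum D_j\wt a_{jl}(t,y,\pi)D_l$. Then
\[
(L_\pi+i\sigma\wt e)V_\mu=f_0+\mu\sum_je_jf_j,\qquad \mn{f_0}_{-1/2}+\sum_j\mn{f_j}_{1/2}\ls F_\mu ,
\]
where the norms include the integration in $\pi$. Here $f_0$ consists of $T\wt Qv_\mu$, the errors from $\wt a$, and the remainder in~\eqref{freeze} for $\wt e$. Up to constant factors, the pairs $(e_j,f_j)$ are $(\wt e,T'v_\mu)$ and $(\partial_j\wt e,\mu^{-1}\gamma_jT_jD_sv_\mu)$.

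Put $W=|\sigma|\wt e$, which satisfies~\eqref{ft} with $\lambda=|\sigma|N$. Since $\wt e\ge0$ is bounded and has bounded second derivatives, $|e_j|\ls\wt e^{\,1/2}$. If $|\sigma|\ge\mu^2/8$, we therefore have $\mu|e_j|\ls W^{1/2}$. If $|\sigma|<\mu^2/8$, then $\w\eta\gs\mu$ on the $y$ spectrum of $f_j(\cdot,\pi)$. In that case $\mu\mn{e_jf_j}_{-1/2}\ls\mn{f_j}_{1/2}$ for fixed $\pi$.

In either case Theorem~\ref{leaf} applies to $V_\mu(\cdot,\pi)$. We use it with the translated cutoff $\Theta=\vartheta(x'+y)$, where $x'$ is evaluated at $\rho$. Integrating in $\pi$ and summing with~\eqref{Fsum}, we get
\begin{equation}\label{Vest}
\sum_\mu\mn{\Theta V_\mu}_{1/2}^2\ls\delta F^2+C_\delta\mn v^2 .
\end{equation}

\emph{Step 3. The support.} Take $\varepsilon$ so small that \eqref{liftsupp} holds. The commutator $[\Psi,\Theta]$ has its symbol in $S(\nu^{-1})$, so it is bounded from $\mn\cdot_0$ to $\mn\cdot_1$. Also $T\Theta-\Theta T=O(h^{1/2})$, since $\Theta$ is independent of $s$. Thus
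\[
\sum_\mu\mn{(1-\Theta)V_\mu}_{1/2}^2\le C_\delta(hF^2+\mn v^2).
\]
Together with~\eqref{Vest} this gives
\[
\mn u_{[1/2]}^2\ls\mn v_{1/2}^2\ls(\delta+C_\delta h)F^2+C_\delta\mn v^2 .
\]
Now use~\eqref{liftsupp} again, with a cutoff $0\le\vartheta_1\le1$ supported in $|y|\le2\varepsilon$. By H\"older's and Sobolev's inequalities in $y$, we have $\mn{\vartheta_1(x'+y)v}\ls\varepsilon^{1/4}\mn v_{1/2}$. So $\mn v\ls(\varepsilon^{1/4}+C_\varepsilon h)F$. The proposition follows by choosing $\delta$, $\varepsilon$ and $h$ small, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Cover $\{x=0,\ 1/2\le|\xi|\le2\}$ by finitely many of the sets $\Omega$ in Proposition~\ref{micro}. Dilating by $1/h=1,2,4,\dots$, we obtain a partition of unity $(\chi_j)$ for large $\xi$ and small $x$. It is an $\ell^2$ valued symbol in $S^0$, and it does not depend on $\delta$. The commutator of $Q$ with $(\chi_j^w)$ is of order $1$, and its principal symbol vanishes on $\st$. For $u\in C_0^\infty(|x|<\varepsilon/2)$ we therefore have
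\[
\mn u_{[1/2]}^2\ls\sum_j\mn{\chi_j^wu}_{[1/2]}^2+\mn u_{(-1)}^2\ls\delta^2\big(\mn u_{[1/2]}^2+\mn{Qu}_{[-1/2]}^2\big)+C_\delta\mn u_{(-1)}^2 .
\]
The last term contains the omitted errors and the finitely many terms where $h$ is not small. For small $\delta$ this gives $\mn u\le C(\mn{Qu}+\mn u_{(-1)})$.

Given $s$, take $Q=\w D^{2-m-s}P^*\w D^{s}$ modulo smoothing operators. Apply the estimate to $Eu$, where $E$ equals $\w D^{-s}$ modulo a smoothing operator and has its kernel supported close to the diagonal. For $u\in C_0^\infty$ supported near $0$ we get
\begin{equation}\label{final}
\mn u_{(-s)}\le C\big(\mn{P^*u}_{(2-m-s)}+\mn u_{(-s-1)}\big).
\end{equation}
In a smaller neighborhood the last term can be dropped. Otherwise there would be $u_j$ with supports shrinking to $\{0\}$, $\mn{u_j}_{(-s)}=1$ and $\mn{P^*u_j}_{(2-m-s)}\to0$. A subsequence would converge in $H_{(-s-1)}$ to a solution of $P^*u=0$ supported at $0$, and $u\ne0$ by~\eqref{final}. But the wave front set of such a distribution is the whole fiber over $0$, and $p$ does not vanish identically there. The Hahn--Banach theorem now gives (iii).
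\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Clearly (iii) implies (i), and (i) implies (ii) by Section~\ref{secnec}. Assume (ii), and let $\rho$ be a zero of $\im p_s$ over $x_0$. If $\re p_s(\rho)\ne0$, take $c=|\re p_s|$. Then $b=\pm1$ and $H_b=0$, so the hypotheses of Theorem~\ref{suff} hold near $\rho$. If $p_s(\rho)=0$, use~\eqref{schrform} with $b=\tau$, so that $H_b=\partial_t$. By Sub(P), $f$ does not change sign as a function of $(t,y)$ when $\tau=0$. Since $f$ is independent of $\tau$, this holds for all $\tau$. Thus Theorem~\ref{suff} gives (iii).
\end{proof}

\end{document}
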